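\documentclass[12pt]{article}
\usepackage{amssymb}
\usepackage{amsmath}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\bY}{\mathbf{Y}}
\newcommand{\bL}{\mathbf{L}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\bQ}{\mathbf{Q}}
\newcommand{\bT}{\mathbf{T}}
\newcommand{\bD}{\mathbf{D}}
\newcommand{\cE}{\mathcal{E}}

\begin{document}

\title{On the largest number of generators of a free profinite product of groups of coprime orders}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine how many generators may be needed for a finite group that is generated by $n$ subgroups of pairwise coprime orders, each having $s$ generators. For all $n,s\geq 2$ the answer is $n+s$.

In particular, the bound $n+s-1$, proved by Kov\'acs and Sim for solvable groups and conjectured for all finite groups, fails by exactly one.
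\end{abstract}

\section{Introduction}

We write $d(G)$ for the least size of a generating set of a group $G$, generation being topological when $G$ is profinite. Consider nontrivial finite groups $G_1,\ldots,G_n$ and put
\[
\Gamma=G_1\ast\cdots\ast G_n,\qquad s=\max_i d(G_i).
\]
If $\widehat\Gamma$ is the profinite completion of $\Gamma$, then $d(\widehat\Gamma)$ is the largest value of $d(G)$ among finite groups $G$ generated by homomorphic images of the $G_i$. The Grushko--Neumann theorem gives $d(\Gamma)=\sum_i d(G_i)$. Ribes and Wong \cite{RW} asked whether this formula survives completion, and Lucchini \cite{Lu1} showed that it does not.

The basic case in which generators are saved is that of pairwise coprime orders. Here Kov\'acs and Sim \cite{KS} proved that every finite \emph{solvable} image of $\Gamma$ has a generating set of size $n+s-1$. For arbitrary finite images, the best general estimate we know of is Lucchini's \cite{Lu2}: for $n>2$,
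\[
d(\widehat\Gamma)\leq \Big(1+\frac{4c}{3}\Big)(n-1)+2s+c
\]
with an absolute constant $c$. He also obtained the bound $n+s$ when all the $G_i$ have prime power order. Ab\'ert and Heged\H us \cite{AH} record the conjecture that $d(\widehat\Gamma)=n+s-1$ for coprime orders. They prove it for $s=1$, and they prove $d(\widehat\Gamma)\geq n+s-1$ for nilpotent factors. A companion theorem of Kov\'acs and Sim, about subgroups of coprime \emph{indices}, was recently extended to all finite groups by Sater \cite{Sa}.

In this paper we find the optimal upper bound for coprime orders.

\begin{theorem}\label{main}
If the finite groups $G_1,\ldots,G_n$ have pairwise coprime orders, then
\[
d(\widehat\Gamma)\leq n+s.
\]
\end{theorem}

For $n=1$ or $s=1$ the bound $n+s-1$ is trivial. In every other case Theorem \ref{main} is sharp, so the conjectured upper bound is false.

\begin{theorem}\label{sharp}
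For all $n,s\geq2$ there are finite solvable groups $G_1,\ldots,G_n$ of pairwise coprime orders with $\max_i d(G_i)=s$ and
\[
d(\widehat\Gamma)=n+s.
\]
\end{theorem}

The examples exploit the two classes of Hall $\{2,3\}$-subgroups of $L_2(7)$. Sylow's theorem rules out this behaviour for factors of prime power order. For these, a short argument decides between the two values left open by \cite{Lu2} and \cite{AH}.

\begin{theorem}\label{pgroups}
If the $G_i$ are nontrivial finite $p_i$-groups for distinct primes $p_i$, then $d(\widehat\Gamma)=n+s-1$.
\end{theorem}

The proofs count nonabelian cocycles. For a set of primes $\pi$, let $|N|_\pi$ be the $\pi$-part of $|N|$. One of the two estimates behind Theorem \ref{main} is the following.

\begin{theorem}\label{cocycles}
Let $B$ be a finite $\pi$-group with $d\geq2$ generators, acting on a finite group $N$. Then
\[
|Z^1(B,N)|\leq |N|_\pi^{d}\,|N|_{\pi'}^{7/4}.
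\]
\end{theorem}

For instance, $d\geq 2$ random elements of any finite group $N$ generate a $\pi$-group with probability at most $|N|_{\pi'}^{7/4-d}$. We apply Theorem \ref{cocycles} to the factor of even order. The other estimate, Proposition \ref{odd}, treats all the factors of odd order together.

The upper bounds depend on the Classification of Finite Simple Groups. They also use published lists of maximal and local subgroups; we state what is read from these lists where it is needed.

\section{Proofs}

Simple groups are nonabelian throughout. If $B$ acts on $N$, then $Z^1(B,N)$ is the set of maps $z:B\to N$ with $z(ab)=z(a)\,{}^az(b)$. Such a map is determined by its values on generators. We use the standard operation of \emph{twisting}. A cocycle $z$ defines a new action $x\mapsto z(b)\,{}^bx\,z(b)^{-1}$. If $K\leq N$ is invariant under it, then the cocycles $z'$ with $z'(b)\in Kz(b)$ for all $b$ correspond bijectively to $Z^1(B,K)$ for the new action.

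The first lemma is the nonabelian form of Shapiro's lemma (compare \cite{AS}).

\begin{lemma}\label{shapiro}
Let $B$ act on $N=S^m$, permuting the factors transitively, and let $B_1$ be the stabilizer of the first factor. Then
\[
|Z^1(B,N)|=|S|^{m-1}|Z^1(B_1,S)|.
\]
\end{lemma}

\noindent\textbf{Proof. }Let $\rho$ be the first projection. For a cocycle $z$, the map $f=\rho z$ satisfies $f(ab)=f(a)\,{}^af(b)$ for $a\in B_1$ and $b\in B$. Conversely, each such $f$ comes from a unique cocycle, defined by $\rho({}^az(b))=f(a)^{-1}f(ab)$ for $a,b\in B$. To give $f$ is to give a cocycle on $B_1$ and arbitrary values at representatives of the other $m-1$ right cosets. $\square$

\bigskip

This is enough for the examples. The argument is a twisted version of the homomorphism count in \cite{AH}.

\bigskip

\noindent\textbf{Proof of Theorem \ref{sharp}. }We construct groups with $d(\widehat\Gamma)\geq n+s$; equality will then follow from Theorem \ref{main}. Let $S=L_2(7)$, of order $168$, and let $F_s$ be free of rank $s$.

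Let $G_1$ be the quotient of $F_s$ by the intersection of the kernels of all homomorphisms to $S_4$. It is a finite solvable $\{2,3\}$-group. The group $S$ has $14$ subgroups isomorphic to $S_4$. Each contains $216$ pairs generating it and $96$ pairs generating its subgroup $A_4$. None of these pairs lies in a second copy of $S_4$, since each copy is the normalizer of its $A_4$. Hence
\[
|\mathrm{Hom}(G_1,S)|\geq14\cdot312\cdot24^{s-2}=\tfrac{13}{12}\cdot168\cdot24^{s-1}.
\]

Choose $a\geq1$ and distinct primes $r_3,\ldots,r_n>7$ so large that $\eta=7^{-a}+\sum_i1/r_i$ satisfies $168^\eta<13/12$. Let $R$ be the kernel of an epimorphism $F_s\to C_{7^a}$. Put $G_2=F_s/R'R^7$, and $G_i=C_{r_i}$ for $i\geq3$. The $G_i$ are solvable of pairwise coprime orders, and $\max_i d(G_i)=s$.

Let $m=7^ar_3\cdots r_n$. Map $\Gamma$ onto $C_m=C_{7^a}\times\prod_i C_{r_i}$ in the obvious way, killing $G_1$, and let $C_m$ permute the factors of $N=S^m$ regularly. The elementary abelian group $R/R'R^7$ has rank $1+7^a(s-1)$. Applying Lemma \ref{shapiro} to each orbit, we get
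\[
|Z^1(G_2,N)|^{1/m}\geq168^{1-7^{-a}}\,7^{s-1},\qquad |Z^1(G_i,N)|^{1/m}=168^{1-1/r_i}\quad(i\geq3).
\]
Cocycles on the free factors extend uniquely to $\Gamma$, so
\[
|Z^1(\Gamma,N)|^{1/m}\geq\tfrac{13}{12}\cdot168^{n+s-1-\eta}>168^{n+s-1}.
\]
Each cocycle gives a homomorphism to the finite group $N\rtimes C_m$, and so extends continuously to $\widehat\Gamma$. Therefore $|Z^1(\Gamma,N)|\leq|N|^{d(\widehat\Gamma)}$, and $d(\widehat\Gamma)>n+s-1$. $\square$

\bigskip

For upper bounds we need a converse to the last step. It comes from the theory of crowns, which is also the starting point of \cite{Lu2} and \cite{Sa}.

\begin{lemma}\label{crown}
Let $G$ be a finite group with $d(G)>d\geq2$. Then $G$ acts on a finite group $N$ such that either $N$ is elementary abelian and $|Z^1(G,N)|>|N|^d$, or $N=S^m$ with $S$ simple, $m\geq 1$ and $|Z^1(G,N)|>\frac12|N|^d$.
\end{lemma}

\noindent\textbf{Proof. }Passing to a quotient, we may assume that all proper quotients of $G$ have $d$ generators. Suppose $G$ has an abelian minimal normal subgroup $N$. The $|N|^d$ lifts of a generating $d$-tuple of $G/N$ generate distinct complements to $N$. Each complement $K$ gives a nontrivial cocycle $xk\mapsto x$ ($x\in N$, $k\in K$), which determines $K$. With the trivial cocycle we have more than $|N|^d$.

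Otherwise we use \cite[Theorems 1.4 and 2.7]{DL}. There is a group $L$ with a unique minimal normal subgroup $N=S^m$ and with $d(L)\leq d$, such that
\[
G\cong\{(x_1,\ldots,x_k)\in L^k: x_1N=\cdots=x_kN\},\qquad k=1+\frac{P|N|^d}{|C|}.
\]
Here $C$ is the group of automorphisms of $L$ that are trivial on $L/N$, and $P$ is the probability that $d$ elements generate $L$, given that they generate it modulo $N$. Detomi and Lucchini \cite{DeL} proved that $P\geq1/2$. The $k$ projections followed by the elements of $C$ give $k|C|>\frac12|N|^d$ distinct homomorphisms $G\to L$ that agree modulo $N$. Dividing them by one of their number gives as many cocycles. $\square$

\bigskip

For a finite simple group $S$, let $\gamma_\pi(S)$ be the least $\gamma\in[1,\infty]$ such that
\[
|Z^1(B,S)|\leq\gamma\,|S|\,|S|_\pi^{d-1}
\]
for all $d\geq2$ and all actions on $S$ of finite $\pi$-groups $B$ with $d$ generators. For any finite group $N$, let $\gamma_\pi(N)$ be the product of $\gamma_\pi(S)$ over its nonabelian composition factors, counted with multiplicity.

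\begin{lemma}\label{mult}
If a finite $\pi$-group $B$ with $d\geq2$ generators acts on a finite group $N$, then
\[
|Z^1(B,N)|\leq\gamma_\pi(N)\,|N|\,|N|_\pi^{d-1}.
\]
\end{lemma}

\noindent\textbf{Proof. }If $K$ is a $B$-invariant normal subgroup, the nonempty fibres of $Z^1(B,N)\to Z^1(B,N/K)$ are sets $Z^1(B,K)$ for twisted actions. The claimed bound is multiplicative, so by induction we may assume that there is no such $K$ other than $1$ and $N$.

Let $N$ be an elementary abelian $r$-group. For $r\in\pi$ the bound is $|N|^d$, which is trivial. For $r\notin\pi$ all cocycles are coboundaries, so there are at most $|N|$. In the remaining case $N=S^m$ as in Lemma \ref{shapiro}. The group $B_1$ has $1+m(d-1)$ generators by Schreier's formula, and that lemma gives the result. $\square$

\bigskip

To estimate $\gamma_\pi(S)$ we consider groups $S\leq X\leq\Aut(S)$ with $X/S$ a $\pi$-group. A \emph{$\pi$-supplement} is a $\pi$-subgroup $H\leq X$ with $HS=X$.

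\begin{lemma}\label{cover}
Let $c\geq1$. Suppose that every such $X$ acts on a finite set $\Omega$ in which each $\pi$-supplement fixes a point, and that
\[
\sum_{\omega}\frac{\gamma_\pi(S_\omega)}{|S:S_\omega|_\pi}\leq c,
\]
where $\omega$ runs over representatives of the $S$-orbits. Then $\gamma_\pi(S)\leq c$. In particular, $\gamma_\pi(S)=1$ if at most one prime in $\pi$ divides $|S|$.
\end{lemma}

\noindent\textbf{Proof. }Let $\alpha:B\to\Aut(S)$ be an action and put $X=S\alpha(B)$. A cocycle $z$ gives a homomorphism $b\mapsto z(b)\alpha(b)$ onto a $\pi$-supplement. By twisting and Lemma \ref{mult}, this supplement fixes a given $\omega$ for at most $\gamma_\pi(S_\omega)|S_\omega||S_\omega|_\pi^{d-1}$ cocycles. Summing over $\Omega$ proves the first assertion.

In the second, $S$ has a nilpotent Hall $\pi$-subgroup and $X/S$ is solvable. By Hall's theorem \cite[Theorem D5]{Ha}, $X$ then has a Hall $\pi$-subgroup $M$ containing a conjugate of every $\pi$-subgroup. Take $\Omega=X/M$. $\square$

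\bigskip

Suppose now that $s\geq2$, that the sets $\pi_i$ of prime divisors of the $|G_i|$ are disjoint, and that a finite image $G$ of $\Gamma$ acts on $N$. Since $\prod_i|N|_{\pi_i}\leq|N|$, Lemma \ref{mult} yields
\begin{equation}\label{basic}
|Z^1(G,N)|\leq\prod_{i=1}^n|Z^1(G_i,N)|\leq|N|^{n+s-1}\prod_{i=1}^n\gamma_{\pi_i}(N).
\end{equation}
Thus the abelian alternative of Lemma \ref{crown} never occurs for $d\geq n+s-1$.

\bigskip

\noindent\textbf{Proof of Theorem \ref{pgroups}. }The lower bound is in \cite{AH}. For the upper bound we may assume $s\geq2$. All the $\gamma_{\pi_i}$ equal $1$, so by Lemma \ref{crown} it is enough to improve (\ref{basic}) by a factor $2$ when $N=S^m$. By Burnside's theorem some prime $r\geq5$ divides $|S|$. If $r$ is none of the $p_i$, we gain a factor $|N|_r^{s-1}$. Let $r=p_i$. Guralnick, Malle and Navarro \cite{GMN} proved that a finite group with a self-normalizing Sylow $r$-subgroup, $r\geq5$, is solvable. Hence $N\rtimes G_i$ has at most $\frac12|N|_{r'}$ Sylow $r$-subgroups. Each contains at most $|N|_r^s$ complements to $N$, so $|Z^1(G_i,N)|\leq\frac12|N||N|_r^{s-1}$. $\square$

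\bigskip

Theorem \ref{cocycles} needs an explicit estimate of the kind used in random generation. We follow the method of Liebeck and Shalev \cite{LSh}, including their use of involutions.

\begin{lemma}\label{zeta}
Let $X$ be almost simple with socle $S$. Then
\[
\sum_M|X:M|^{-3/4}\leq1,
\]
where $M$ runs over representatives of the classes of maximal subgroups not containing $S$.
\end{lemma}

\noindent\textbf{Proof. }Every index in the sum is at least the minimal degree $P(S)$ of $S$. The maximal subgroups are completely listed when $S$ is sporadic or $A_k$ with $k\leq13$ \cite{At,DLP,Wi2}, classical of dimension at most $12$ \cite{BHR}, or exceptional other than $E_7(q)$ with $q\geq3$ and $E_8(q)$ \cite{BBR,BHR,CST,Mal}. In these lists the number of classes is at most $P(S)^{3/4}$ unless $S$ is alternating or $M_{12}$. For those exceptions one adds up the terms in \cite{At}. The largest sum is
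\[
2\cdot6^{-3/4}+10^{-3/4}+2\cdot15^{-3/4}<0.97,
\]
attained for $A_6$ and $S_6$.

For the other groups we use the following observation. Let $i(S)$ be the number of involutions in $S$. The almost simple $M$ of order at most $b$ contribute at most
\begin{equation}\label{inv}
i(S)\,(b/|S|)^{3/4}.
\end{equation}
Indeed, the socle $T\leq S$ of $M$ is generated by an involution and one more element \cite{MSW}. It therefore has at least $|\Aut(T)|\geq|M|$ such generating pairs, and each determines $M=N_X(T)$. Summing over subgroups rather than classes, we get $\sum|M|\leq i(S)|S|$. The contribution is $\sum|X:M|^{-7/4}$, which gives (\ref{inv}).

Let $S=A_k$ with $k\geq14$. Intransitive subgroups contribute $\sum_{1\leq j<k/2}\binom kj^{-3/4}<1/4$. There are fewer than $k$ imprimitive classes, of index at least $\frac12\binom k{\lfloor k/2\rfloor}$, and they contribute less than $1/10$. A primitive $M$ has index at least $\frac12\lfloor(k+1)/2\rfloor!$ by Bochert's theorem, so any $4k$ primitive classes contribute less than $1/5$. For $k\leq100$ this covers all of them, as there are at most $2k$ primitive groups of degree $k$ \cite{RD}. For $k>100$ it covers those which are not almost simple, by the O'Nan--Scott theorem. The others have order less than $2^k$ \cite{Mar}. Since $S$ has at most $2^k$ conjugacy classes, the Frobenius--Schur formula gives $i(S)\leq(2^k|S|)^{1/2}$. So (\ref{inv}) is at most $(32^k/|S|)^{1/4}<1/10$.

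Let $S$ be classical of dimension $k\geq13$ with field parameter $q$. There are at most $2k$ classes of subspace subgroups, including orthogonal subgroups of symplectic groups in characteristic $2$, and $P(S)\geq q^{k-2}$ \cite{KL}. They contribute less than $1/10$. Every other $M$ has index at least $q^{k(k-4)/4}$. For geometric subgroups this follows from the orders in \cite[Chapter 4]{KL}. For the rest it follows from Liebeck's bound $|M|\leq\max(q^{3k},(k+2)!)$, with $q^{6k}$ in the unitary case \cite{Li}. By \cite{Has} there are at most $2k^{5.2}+k\log_2\log_2q$ classes in all, so these subgroups contribute less than $1/2$.

Finally let $S=E_7(q)$ with $q\geq3$, or $E_8(q)$. By \cite[Theorem 8]{LS2}, apart from fewer than $100+\log_2q$ classes, each of index greater than $q^{27}$, the group $M$ is almost simple. Moreover its socle either has Lie type in the defining characteristic and at most half the rank of $S$, or is in the finite list of \cite{LS1}. In the first case \cite[Theorem 1.2]{LSh} gives $|M|<4q^{30}\log_2q$ for $E_7$ and $|M|<12q^{56}\log_2q$ for $E_8$. In the second case $|M|<2^{52}$ and $|M|<2^{70}$, respectively. So we may take $b=q^{33}$ and $b=q^{70}$. We have $i(S)\leq3q^{70}$ and $i(S)\leq3q^{128}$ by \cite[Proposition 1.3]{LLS}. Thus (\ref{inv}) is less than $1/5$, and the excepted classes contribute less than $1/100$. $\square$

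\bigskip

\noindent\textbf{Proof of Theorem \ref{cocycles}. }By Lemma \ref{mult} it suffices to show that
\begin{equation}\label{threequarters}
\gamma_\pi(N)\leq|N|_{\pi'}^{3/4}.
\end{equation}
By induction on $|N|$ we may take $N=S$ simple. If $S$ is a $\pi$-group, then $\gamma_\pi(S)=1$. Otherwise every $\pi$-supplement lies in a maximal subgroup $M$ of $X$ with $MS=X$. Apply Lemma \ref{cover} to the union of the spaces $X/M$, one for each class. By induction and Lemma \ref{zeta}, the sum is at most
\[
\sum_M\frac{|M\cap S|_{\pi'}^{3/4}}{|X:M|_\pi}\leq|S|_{\pi'}^{3/4}\sum_M|X:M|^{-3/4}\leq|S|_{\pi'}^{3/4}.\quad\square
\]

\bigskip

We can afford (\ref{threequarters}) for only one of the sets $\pi_i$. For the others we shall prove the following.

\begin{proposition}\label{odd}
If $\pi_1,\ldots,\pi_n$ are disjoint sets of odd primes and $S$ is a finite simple group, then
\[
\prod_i\gamma_{\pi_i}(S)\leq\beta(S),\qquad\text{where }\ \beta(S)=|S|_2\,|S|_{2'}^{1/4}.
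\]
\end{proposition}

\noindent\textbf{Proof of Theorem \ref{main}. }We may assume that $s\geq2$ and that $\pi_2,\ldots,\pi_n$ consist of odd primes. Let $S$ be simple. If $\pi_1$ contains an odd prime divisor of $|S|$, then $\gamma_{\pi_1}(S)\leq(|S|_{2'}/3)^{3/4}$ by (\ref{threequarters}). If not, the same holds because $\gamma_{\pi_1}(S)=1$. Proposition \ref{odd} now gives
\[
\prod_{i=1}^n\gamma_{\pi_i}(S)\leq3^{-3/4}|S|<|S|/2.
\]
So for $N=S^m$ the right side of (\ref{basic}) is at most $\frac12|N|^{n+s}$. By Lemma \ref{crown}, every finite image of $\Gamma$ has $n+s$ generators. $\square$

\bigskip

It remains to prove Proposition \ref{odd}. From now on $\pi$ is a set of odd primes and $\gamma=\gamma_\pi$. All finite $\pi$-groups are solvable by the Feit--Thompson theorem.

\begin{lemma}\label{alt}
If $S=L_2(q)$ or $S=A_k$, then $\gamma(S)=1$.
\end{lemma}

\noindent\textbf{Proof. }Let $S=L_2(q)$ and let $H$ be a $\pi$-supplement. Suppose $H\cap S\neq1$. By Dickson's list, either its order divides $q(q-1)$ and it fixes one or two points of the projective line, or its order divides $q+1$ and it lies in a unique nonsplit torus. Accordingly $H$ fixes a point or normalizes a nonsplit torus. If $H\cap S=1$, then by Lang's theorem $H$ is conjugate to a group of field automorphisms of odd order, and it does both. Points and nonsplit tori form orbits of sizes $q+1$ and $q(q-1)/2$ with solvable stabilizers. If one size is a $\pi'$-number, that orbit alone serves in Lemma \ref{cover}. Otherwise their union gives a sum of at most $2/3$.

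Let $S=A_k$ and use induction on $k$. Here $X=S$. We may assume that the two least primes $r<r'$ of $\pi$ divide $|S|$. The $r$-subgroups are covered by a Sylow $r$-subgroup, which contributes at most $1/5$ in Lemma \ref{cover}.

Any other $\pi$-subgroup $H$ has a transitive constituent that is not an $r$-group. Embed this constituent in the iterated wreath product of its primitive components, and take the lowest component that is not an $r$-group. It is affine of degree $m=u^a\geq r'$, with $u\in\pi$. Also $m\neq9$, since odd order subgroups of $AGL_2(3)$ are $3$-groups. So $H$ is conjugate into
\[
M=(R_j\wr AGL_a(u)\wr S_b)\times S_{k-r^jmb}
\]
for some $j\geq0$ and $b\geq1$, where $R_j$ is a Sylow $r$-subgroup of $S_{r^j}$. As $M$ contains odd permutations, the conjugation can be done in $S$.

The index of $R_j\wr S_m$ in $S_{r^jm}$ is divisible by $(r')^{r^j-1}$. Hence $M\cap S$ contributes at most $(5^{1-3^j}x_m)^b$, where
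\[
x_m=\frac{\gamma(GL_a(u))}{|S_m:AGL_a(u)|_\pi}.
\]
For $a=1$ the index $(u-2)!$ is divisible by all smaller primes of $\pi$, so the successive $x_m$ are at most $1/3,1/15,1/105,\ldots$. In general the exponent of $u$ in the index is $\frac{m-1}{u-1}-\frac{a(a+1)}2$. For $a=2$ we have $u\geq5$, and the case of $L_2(u)$ gives $x_m\leq u^{2-u}$. For $a\geq3$, (\ref{threequarters}) gives $x_m\leq u^{7a(a+1)/8-(m-1)/(u-1)}$. The sum of $x_m/(1-x_m)$ is therefore less than $0.59$ over $a=1$ and less than $0.08$ over $a\geq2$. Since $\sum_j5^{1-3^j}<1.05$, the total is less than $0.2+1.05\cdot0.67<1$. $\square$

\bigskip

Next come the groups of Lie type, in characteristic $p$. For standard facts about algebraic groups see \cite{GLS,MT}. For a simple adjoint algebraic group $\bY$, let $\Aut_1(\bY)$ be the group generated by its bijective endomorphisms. It is an extension of the group of algebraic automorphisms by an infinite cyclic group.

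We consider subgroups $A\leq\Aut_1(\bY)$ whose centre contains a Steinberg endomorphism $F$ such that $A/\langle F\rangle$ is a finite $\pi$-group. Call $A$ \emph{primitive} if it normalizes no nontrivial closed connected solvable subgroup of $\bY$. A \emph{special subgroup} of $(\bY,F)$ is one of the following.
\begin{enumerate}
\item[(a)] For $\bY=PGL_m$ with $m\geq5$ odd: an abelian subgroup of $\bY^F$ of order $m^2$ and squarefree exponent, on which commutators of lifts to $GL_m$ define a nondegenerate pairing.
\item[(b)] For $\bY$ of type $F_4$, $E_6$ or $E_8$: an elementary abelian subgroup of $\bY^F$ of order prime to $2p$ with finite centralizer in $\bY$.
\item[(c)] For $\bY$ of type $E_8$: an $F$-stable subsystem subgroup of type $A_4^2$ or $A_8$.
\end{enumerate}
Types (a) and (b) are variants of the Jordan subgroups of Alekseevskii and Borovik, and the next lemma is in the spirit of \cite{CLSS}.

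We need the following part of the classification of nontoral elementary abelian subgroups (\cite[Section 8]{AGMV}, \cite[Table 3]{ADL}). Among adjoint exceptional groups, elementary abelian subgroups of order prime to $2p$ with finite centralizer occur only in $F_4$, $E_6$ and $E_8$. In $F_4$ there is at most one class, with centralizer of order $27$. In each of $E_6$ and $E_8$ there are at most two, with centralizers of order at most $3^6$. Each normalizer has at most one nonabelian composition factor, which is $L_3(3)$, $L_3(5)$ or $PSp_4(3)$.

\begin{lemma}\label{prim}
If $A$ is primitive, then it normalizes a special subgroup, and some prime in $\pi$ divides the order of the Weyl group of $\bY$.
\end{lemma}

\noindent\textbf{Proof. }We use induction on $\dim\bY$. A proper nontrivial closed connected $A$-invariant subgroup is semisimple, and the stabilizer of each of its simple factors acts primitively on the corresponding adjoint group. So all its factors have type $A_{m-1}$ with $m\geq5$ odd, $F_4$, $E_6$ or $E_8$.

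The algebraic automorphisms in $A$ form a finite normal $\pi$-subgroup $A_0$. If $A_0=1$, then $A$ is generated by a Steinberg endomorphism and normalizes a maximal torus, which is impossible. Choose an elementary abelian $r$-group $E\leq A_0$ that is minimal normal in $A$, and put $\bD=C_\bY(E)^\circ$. If $E\not\leq\bY$, then $\bY$ has type $D_4$, $|E|=3$ and $\bD\neq1$. But $D_4$ has no subgroup of the above types. So $E\leq\bY^F$, and $r\neq p$ by the Borel--Tits theorem.

If $r$ does not divide the order of the Weyl group, or if $\bY$ has type $B$, $C$ or $D$, then $r$ is good and is not a torsion prime. In that case $E$ lies in a torus \cite{St} and $\bD$ is a proper Levi subgroup, contrary to primitivity.

Let $\bY=PGL(V)$. By minimality, the commutator pairing on $E$ is trivial or nondegenerate. If it were trivial, $\bD$ would again be a proper Levi subgroup. So $V=V_1\otimes V_2$ with $E\leq PGL(V_1)$, $|E|=(\dim V_1)^2$ and $\bD=PGL(V_2)$. The group $A$ acts irreducibly on $E$ through a group of odd order, so $|E|\neq9$. If $\bD=1$, then $E$ is special. Otherwise multiply $E$ by the invariant special subgroup of $\bD$ given by induction.

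Let $\bY$ be exceptional of rank $l$. If $\bD=1$, then $E$ has type (b). Otherwise $\bD$ has rank at least $4$, so $E$ lies in a Levi subgroup of semisimple rank at most $l-4$. Such a Levi subgroup has no odd torsion primes. Hence $E$ lies in a torus and $\bD$ has maximal rank. The only proper subsystems of maximal rank with permitted factors are $A_4^2$ and $A_8$ in $E_8$, so $\bD$ has type (c). $\square$

\bigskip

Let $S=O^{p'}(\bG^F)$ be simple, where $\bG$ is simple adjoint of rank $l$ with Weyl group $W$. The Tits group will be treated with the sporadic groups. By \cite[Theorem 2.5.4]{GLS}, $\Aut(S)$ is the centralizer of $F$ in $\Aut_1(\bG)$ modulo $\langle F\rangle$. Write $\widetilde H$ for the preimage of $H\leq\Aut(S)$.

A \emph{frame} is an $F$-stable triple $(\bP,\bL,\cE)$ of the following kind. The first entry is a parabolic subgroup of $\bG$, required to be $\bG$ if $p\notin\pi$. The second is a Levi subgroup, possibly improper, of the adjoint semisimple group $\bP/R(\bP)$. The third is a choice of a special subgroup of $(\bY,F^e)$ for every simple factor $\bY$ of $\bL/Z(\bL)$, where $e$ is the length of the $F$-orbit of $\bY$. Thus $\bL$ is a torus if $l\leq3$. The group $\Aut(S)$ acts on the finite set of frames.

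\begin{lemma}\label{frames}
Every $\pi$-subgroup $H$ of $\Aut(S)$ fixes a frame. If no prime in $\pi$ divides $p|W|$, then $\gamma(S)=1$.
\end{lemma}

\noindent\textbf{Proof. }If $p\in\pi$, take a minimal $\widetilde H$-invariant parabolic subgroup $\bP$; otherwise take $\bP=\bG$. Take a minimal invariant Levi subgroup $\bL$ of $\bP/R(\bP)$. We claim that the stabilizer of each simple factor $\bY$ of $\bL/Z(\bL)$ is primitive on $\bY$.

If not, it normalizes a nontrivial torus or, by Borel--Tits, a proper parabolic subgroup of $\bY$. Taking $\widetilde H$-translates, a torus leads to a smaller invariant Levi subgroup, which is impossible. A parabolic subgroup leads to a proper invariant parabolic subgroup $\bQ$ of $\bL$. If $p\in\pi$, then Borel--Tits applied to $R_u(\bQ)$ contradicts the minimality of $\bP$. If $p\notin\pi$, note that the $p$-group $R_u(\bQ)^F$ is transitive on the $F$-stable Levi complements in $\bQ$. By Glauberman's lemma on coprime action $H$ fixes one of them, contradicting the minimality of $\bL$. This proves the claim. Now apply Lemma \ref{prim} to one factor in each $\widetilde H$-orbit and translate, obtaining $\cE$.

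Suppose that no prime in $\pi$ divides $p|W|$. By Lemma \ref{prim} there are no factors $\bY$, so every $\pi$-supplement $H$ normalizes an $F$-stable maximal torus $\bT$ of $\bG$. Put $T=\bT\cap S$. The group $\widetilde H$ acts on $N_\bG(\bT)/\bT$ by products of inner and diagram automorphisms, and these form a $\pi'$-group. So $H$ acts trivially on the $\pi'$-group $N_S(\bT)/T$, and every cocycle of a $\pi$-group into this quotient is trivial.

Now count as in Lemma \ref{cover}. After twisting, the cocycles whose supplements normalize $\bT$ take values in $T$. There are thus at most $|T||S|_\pi^{d-1}$ of them. The parametrization of tori by $F$-classes of $W$ gives $\sum_\bT|\bT^F|=|\bG^F|$. Since $\bT^FS=\bG^F$, we get $\sum_\bT|T|=|S|$, and so $\gamma(S)=1$. $\square$

\bigskip

For the other sets $\pi$ we count frames. Put $C=2$ in type $A$, $C=3$ in types $B,C,D,G_2$, and $C=6$ in types $F_4,E_6,E_7,E_8$. Let $\delta$ be the odd part of $|\bG^F:S|$ if $l\geq4$, and let $\delta=1$ if $l\leq3$.

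\begin{lemma}\label{lie}
We have $\gamma(S)\leq\delta C^l$ if $p\notin\pi$, and $\gamma(S)\leq\delta(C+1)^l$ if $p\in\pi$.
\end{lemma}

\noindent\textbf{Proof. }We treat classical types first, by induction on the rank, and then exceptional types. Levi subgroups of adjoint groups have connected centre, so by Lang's theorem the maps $\bP\to\bP/R(\bP)$ and $\bL\to\bL/Z(\bL)$ are surjective on $F$-fixed points.

A $\bG^F$-orbit of frames splits into at most $\delta$ orbits of $S$. To see this, let $\bL_1$ be the preimage of $\bL$ in $\bP$. Then $\bL_1^FS=\bG^F$, the group $R(\bL_1)^F$ fixes the frame, and $O^{p'}(\bL_1^F)\leq S$. The product of the last two groups has index $\prod|\bY^{F^e}:O^{p'}(\bY^{F^e})|$ in $\bL_1^F$, with one term for each $F$-orbit of factors. This index is odd, and is $1$ if $\bL$ is a torus.

Let $\kappa(\bG)$ be the sum of $\gamma$ of the stabilizers, over the $\bG^F$-orbits of frames with $\bP=\bG$. It suffices to prove
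\begin{equation}\label{kappa}
\kappa(\bG)\leq C^l
\end{equation}
for every Steinberg endomorphism $F$. Indeed, the corresponding sum for a given $\bP$ is multiplicative over the $F$-orbits of simple factors of $\bP/R(\bP)$. So it is at most $C^{|J|}$, where $J$ is the set of simple roots defining $\bP$. Since $\sum_JC^{|J|}\leq(C+1)^l$, Lemma \ref{cover} then gives both bounds.

Let $w(\bY)$ be the sum of $\gamma(N_{\bY^F}(E))$ over the $\bY^F$-classes of special subgroups $E$, maximized over $F$ and the characteristic. Write $w_m=w(PGL_m)$. The subgroups $E$ of type (a) are conjugate in $\bY$ and self-centralizing, and
\[
N_\bY(E)/E=Sp(E)=\prod_{u^a\| m}Sp_{2a}(u).
\]
By Lang's theorem, their $\bY^F$-classes correspond to the $F$-classes of $N_\bY(E)$ contained in $E$. These are the orbits of an affine action of $Sp(E)$ on $E$ with the natural linear part. The central element $-1$ has a unique fixed point, so this action is equivalent to the linear one, which has two orbits on each Sylow subgroup of $E$. By induction $w_m\leq\prod_{u^a\|m}(2\cdot4^a)\leq m^2$. In particular $w_9\leq32$, and Lemma \ref{alt} gives $w_m\leq2$ for prime $m$. It follows that
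\begin{equation}\label{weights}
\sum_{m\geq5\text{ odd}}\frac{w_m}{2^m-1}<\frac15,\qquad\text{so}\qquad\prod_{m\geq5\text{ odd}}\ \prod_{e\geq1}(1-w_m2^{-me})^{-1}<\frac54.
\end{equation}

\emph{Type $A_{k-1}$.} For linear and unitary groups alike, the classes of possible $\bL$ correspond to multisets of pairs $(m,e)$ with $\sum me=k$, where $m=1$ or $m\geq5$ is odd. A pair stands for an $F$-orbit of $e$ blocks $GL_m$. The group $N_\bG(\bL)^F/\bL^F$ is a product of wreath products of cyclic groups with symmetric groups. The stabilizer in it of an $\bL^F$-class of choices $\cE$ is an extension of an abelian group by a product of symmetric groups, and so has $\gamma=1$ by Lemma \ref{alt}. Thus $\kappa(\bG)\leq\kappa_k$, where
\[
\sum_{k\geq0}\kappa_kx^k=\prod_{e\geq1}(1-x^e)^{-1}\prod_{m\geq5\text{ odd}}\ \prod_{e\geq1}(1-w_mx^{me})^{-1}.
\]
The number of partitions of $k\geq1$ is at most $2^{k-1}$, and at most $2^{k-2}$ for $k\geq5$. So $\kappa_k\leq2^{k-1}$ for $1\leq k\leq4$. For $k\geq5$, (\ref{weights}) gives $\kappa_k\leq2^{k-2}+2^k/4=2^{k-1}$. This is (\ref{kappa}).

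\emph{Types $B,C,D,G_2$.} In types $B_2$, $G_2$ and $D_4$ only tori occur. For any $F$ they form fewer than $3^l$ classes, and their normalizers are solvable. In the other cases the description above applies with $\sum me=l$ and with a sign attached to each pair. In type $D$ a signed multiset gives at most two classes, and the relative Weyl group may drop to a subgroup of index $2$. The signed multisets have total weight
\[
\sum_{j=0}^l\kappa_j\kappa_{l-j}\leq(l+3)2^{l-2}.
\]
Twice this is at most $3^l$ for $l\geq3$.

\emph{Types $F_4,E_6,E_7,E_8$.} A $\bY$-class of subgroups $E$ of type (b) gives at most $|C_\bY(E)|$ classes in $\bY^F$. By the classical case their normalizers have $\gamma\leq16$. The subgroups $A_4^2$ and $A_8$ have index $4$ and $2$ in their normalizers, so they give at most $4$ and $2$ classes. Hence
\begin{gather*}
w(F_4)\leq432,\qquad w(E_6)\leq2\cdot3^6\cdot16=23328,\\
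w(E_8)\leq23328+4(5\cdot3^4)^2+2\cdot9\cdot3^8<8\cdot10^5.
\end{gather*}
In type $F_4$ a proper $\bL$ is a torus and $W$ is solvable, so $\kappa\leq25+432<6^4$.

In type $E_l$ there are at most $112$ classes of tori. The simple sections of $W(E_8)$ not covered by Lemma \ref{alt} are $U_3(3)$, $U_4(2)$, $Sp_6(2)$ and $\Omega_8^+(2)$ \cite{At}. Each has $\gamma\leq81$ and order divisible by $27$, whereas $|W(E_8)|_3=3^5$. So every subgroup of $W$ has $\gamma\leq81$. The other proper $\bL$ have type $A_4$, $A_6$ or $E_6$, with at most one $\bG$-class of each. Their relative Weyl groups have order at most $240$, $4$ and $12$, the last being $2$ in $E_7$. These orders bound the numbers of $\bG^F$-classes, and groups of such orders have $\gamma=1$. As $112\cdot81+2\cdot244=9560$, we obtain
\begin{gather*}
\kappa(E_6)\leq9560+w(E_6)<6^6,\qquad\kappa(E_7)\leq9560+2w(E_6)<6^7,\\
\kappa(E_8)\leq9560+12w(E_6)+w(E_8)<6^8.\quad\square
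\end{gather*}

\bigskip

\noindent\textbf{Proof of Proposition \ref{odd}. }Write $\Pi=\prod_i\gamma_{\pi_i}(S)$ and $\beta=\beta(S)=|S|^{1/4}|S|_2^{3/4}$. By Lemma \ref{alt} we may assume that $S$ is neither alternating nor $L_2(q)$.

Let $S$ be of Lie type. Let $h$ be the Coxeter number, and define $q$ by $|S|_p=q^{lh/2}$, so that $q$ is irrational for Suzuki and Ree groups. Let $t$ be the number of odd primes other than $p$ that divide $|W|$. Then $t\leq l/2$ in type $A$, $t\leq h/4$ in types $B,C,D,G_2$, and $t\leq h/6$ otherwise. The $\pi_i$ are disjoint, so Lemmas \ref{frames} and \ref{lie} give
\[
\Pi\leq(\delta C^l)^t\ \text{ if }p=2,\qquad\Pi\leq(\delta C^l)^t\,\delta(C+1)^l\ \text{ if $p$ is odd}.
\]

\emph{Characteristic $2$.} In every type $C^t\leq2^{h/2}$, so $\Pi\leq\delta^t|S|_2$. We are done if $\delta=1$. In type $E_6$ we have $\delta^t\leq9\leq|S|_{2'}^{1/4}$. This leaves type $A$ with $l\geq4$. If $q\geq4$, then $\delta\leq2^l$ gives $\Pi\leq4^{l^2/2}\leq|S|_2$. If $q=2$, then
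\[
\Pi\leq(3\cdot2^l)^{l/2}=(3/2)^{l/2}|S|_2,\qquad|S|_{2'}\geq3^{l-1}\geq(3/2)^{2l}.
\]

\emph{Odd characteristic, type $A$.} The order formula gives $|S|_2\geq4^l$ and $|S|\geq q^{l(l+2)}/(2l+2)$. For $l=2,3$ we have $\Pi\leq6^l\leq4^l3^{l(l+1)/8}\leq\beta$. For $l\geq4$ we have
\[
\beta^{1/l}\geq2.449\,q^{(l+2)/4}.
\]
If $q=3$, then $\delta=1$ and $t\leq l/3$. So $\Pi^{1/l}\leq3\cdot2^{l/3}\leq3\cdot3^{l/4}$, which suffices. If $q\geq5$, then $\delta\leq(q+1)/2$, and
\[
\Pi^{1/l}\leq3\Big(\frac{q+1}2\Big)^{3/4}2^{l/2}.
\]
The ratio of this bound to the bound for $\beta^{1/l}$ decreases in both $l$ and $q$. At $l=4$, $q=5$ it is less than $27.36/27.38$.

\emph{Odd characteristic, other types.} Here $|S|\geq q^{l(h+1)}/8$ and $|S|_2\geq2^{l+1}$, so
\[
\beta^{1/l}\geq2^{3/4}q^{(h+1)/4}.
\]
In types $B,C,D,G_2$ we have $\Pi^{1/l}\leq4\cdot3^t$. This suffices for $p=3$, where $t\leq h/4-1$. It also suffices for $p\geq5$, since $t\leq h/4$ and $h\geq4$. In the remaining types $\Pi^{1/l}\leq7\cdot6^t\delta^{1/2}$. For $F_4$ and $E_6$ this is at most $42$, $73$, $437$ when $p=3$, $p=5$, $p\geq7$, while $\beta^{1/l}$ is at least $59$, $314$, $938$. For $E_7$ and $E_8$ it is $252$ when $p\leq7$ and $1512$ when $p\geq11$, while $\beta^{1/l}$ exceeds $310$ and $10^5$, respectively.

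\emph{Sporadic groups and the Tits group.} Here $X=S$. We use the known maximal $r$-local subgroups for odd $r$; see \cite[Section 5.3]{GLS}, \cite{Wi1,Yo} and the papers surveyed in \cite{Wi2}. We take the following facts from these lists. For all odd $r$ together there are at most $\nu$ classes, where $\nu=5$ for $J_1$, $\nu=50$ for the Monster and $\nu=32$ otherwise. Each of these subgroups has at most one nonabelian composition factor not covered by Lemma \ref{alt}. Such a factor occurs only for the groups $S$ in the table below, and is among those shown.

Let $\mu_r$ be the largest value of $\gamma_\pi(M)$ over sets $\pi$ of odd primes and maximal $r$-local subgroups $M$. Every nontrivial $\pi$-subgroup lies in such an $M$ with $r\in\pi$. If $\nu_\pi\geq1$ is the number of classes of these $M$, Lemma \ref{cover} gives
\begin{equation}\label{spor}
\gamma_\pi(S)\leq\nu_\pi\max_{r\in\pi}\mu_r.
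\end{equation}
Only sets containing two prime divisors of $|S|$ contribute to $\Pi$. Their number is at most $v$, the integer part of half the number of odd prime divisors. Since $\sum_i\nu_{\pi_i}\leq\nu$, the inequality of the means gives
\[
\Pi\leq(\nu/v)^v\prod_r\mu_r.
\]
For groups outside the table all $\mu_r$ equal $1$. For $J_1$ we get $\Pi<7<\beta$. For the others $v=1$, $2$ or $3$, so that $\Pi\leq32$, $256$ or $1214$, while $\beta$ exceeds $75$, $900$ or $2^{16}$, respectively.

For the groups in the table we use Lemma \ref{lie}. It bounds $\gamma$ by $9$ for $L_3(q)$, $U_3(q)$ and $U_4(2)$, by $16$ for $G_2(3)$ and $U_5(2)$, by $27$ for $L_4(3)$ and $U_4(3)$, by $64$ for $\Omega_7(3)$, and by $256$ for $P\Omega_8^\pm(3)$. Then (\ref{spor}) bounds $\gamma$ by $2^5$ for sporadic groups outside the table, by $2^9$ for $HN$ and $Th$, by $2^{10}$ for $Suz$ and $Fi_{22}$, and by $2^{13}$ for $Fi_{24}'$. This gives $\Pi\leq2^a$, and the group orders give $\beta\geq2^b$, with $a$ and $b$ as follows.

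\begin{center}
\small
\begin{tabular}{l|p{8.6cm}|c|c|c}
$S$ & $r$: composition factors & $v$ & $a$ & $b$\\ \hline
$Co_3$ & 3: $M_{11}$ & 2 & 13 & 17\\
$Co_2$ & 3: $U_4(2)$ & 2 & 13 & 24\\
$Suz$ & 3: $U_4(3)$, $M_{11}$ & 2 & 13 & 19\\
$Fi_{22}$ & 3: $U_4(3)$, $U_4(2)$, $L_3(3)$ & 2 & 13 & 24\\
$HN$ & 5: $U_3(5)$ & 2 & 12 & 22\\
$Ly$ & 3: $McL$, $M_{11}$; \ 5: $L_3(5)$ & 3 & 19 & 19\\
$Th$ & 3: $G_2(3)$ & 3 & 15 & 25\\
$Fi_{23}$ & 3: $\Omega_7(3)$, $L_4(3)$, $L_3(3)$ & 3 & 17 & 28\\
$Co_1$ & 3: $Suz$, $U_4(3)$, $U_4(2)$, $M_{12}$; \ 5: $J_2$ & 3 & 26 & 31\\
$J_4$ & 3: $M_{22}$ & 4 & 17 & 32\\
$Fi_{24}'$ & 3: $P\Omega_8^+(3)$, $\Omega_7(3)$, $U_5(2)$, $G_2(3)$, $L_3(3)$ & 4 & 20 & 35\\
$\mathbb B$ & 3: $Fi_{22}$, $U_4(3)$, $L_4(3)$, $U_4(2)$, $L_3(3)$;\newline 5: $HS$, $L_3(5)$; \ 7: $L_3(4)$ & 5 & 33 & 58\\
$\mathbb M$ & 3: $Fi_{24}'$, $Suz$, $Th$, $P\Omega_8^\pm(3)$, $M_{11}$, $L_3(3)$;\newline 5: $HN$, $J_2$, $U_3(5)$, $L_3(5)$;\newline 7: $He$; \ 11: $M_{12}$; \ 13: $L_3(3)$ & 7 & 56 & 79
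\end{tabular}
\end{center}

In every row $a\leq b$. This proves the proposition, and with it Theorem \ref{main}. $\square$

\bigskip

\noindent\textbf{Remark. }The factors need not be finite. Let $G_1,\ldots,G_n$ be profinite groups with $s$ generators each and with pairwise coprime supernatural orders. Every continuous finite image of their free profinite product is generated by finite images of the $G_i$. By Theorem \ref{main}, the product is topologically generated by $n+s$ elements.

\end{document}
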